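\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cofM}{\operatorname{cof}(\mathcal{M})}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\nonM}{\operatorname{non}(\mathcal{M})}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ISU}{\mathcal{I}(S,\mathcal{U})}
\newcommand{\BSU}{B(S,\mathcal{U})}
\newcommand{\bv}[1]{[\![#1]\!]}

\title[Countably tight $\omega D$-bounded spaces]
{When are countably tight $\omega D$-bounded spaces $\omega$-bounded?}
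\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A space is {\em $\omega$-bounded} if all its countable subsets have compact closures, and
{\em $\omega D$-bounded} if this is required only of the countable discrete subsets.
Juh\'asz, Soukup and Szentmikl\'ossy proved that the two properties agree for regular
countably tight spaces if $\mathfrak{b} > \omega_1$, and they asked whether
$\mathfrak{b} = \omega_1$ always yields a counterexample. We show that it does not, and we
find the exact condition:
\begin{itemize}
\item All regular, countably tight, $\omega D$-bounded spaces are $\omega$-bounded if and only if
$\cofM > \omega_1$.

\item A Hausdorff $\omega D$-bounded space $X$ is $\omega$-bounded if $t(X)^+ < \mathfrak{d}$.
A regular one is also $\omega$-bounded if $L(X) < \mathfrak{d}$.

\item Regularity cannot be dropped from the first result, and $\mathfrak{d}$ cannot be replaced by
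$\cofM$ in the second.
\end{itemize}
The method also shows that the least character of a remote set of the rationals is $\cofM$,
which answers a question of Dow and Hern\'andez-Guti\'errez.
\end{abstract}

\maketitle

\section{Introduction}

This paper continues the study, begun by Juh\'asz, Soukup and Szentmikl\'ossy in \cite{JSS},
of properties that lie between countable compactness and $\omega$-boundedness.

\begin{definition}
A space $X$ is {\em $\omega$-bounded} if every countable subset of $X$ has compact closure.
It is {\em $\omega D$-bounded} if every countable discrete subset has compact closure, and
{\em $\omega N$-bounded} if every countable nowhere dense subset does.
\end{definition}

Theorem 4.7 of \cite{JSS} says that under $\mathfrak{b} > \omega_1$ every regular, countably
tight, $\omega D$-bounded space is $\omega$-bounded. As far as we know, this hypothesis has not
been weakened since. The closest later result is proposition 2.4 of Dow and
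Hern\'andez-Guti\'errez \cite{DH}, which treats the locally compact case under
$\mathfrak{p} > \omega_1$. On the other side, Hern\'andez-Guti\'errez \cite{HG}, refining a CH
construction that goes back to Bella and Simon \cite{BS}, obtained a first countable
counterexample from $\cofM = \omega_1$. Problem 2 of \cite{JSS} asks whether
$\mathfrak{b} = \omega_1$ is already enough for a regular counterexample that is countably tight,
or Fr\'echet, or first countable.

Our main result, theorem \ref{main}, closes this gap: a counterexample of any of these three
kinds exists exactly when $\cofM = \omega_1$. The proof has two halves, corresponding to the
equality $\cofM = \max\{\mathfrak{d}, \nonM\}$. The first half, in section 2, works for
Hausdorff spaces and also for uncountable tightness. It also lets us replace $\covM$ by
$\mathfrak{d}$ in theorem 4.1 of \cite{JSS} on the Lindel\"of degree. The second half, in
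section 3, uses regularity, and section 4 shows that this is unavoidable.

Spaces are Hausdorff unless we say otherwise. The tightness $t(X)$ and the Lindel\"of degree $L(X)$
are always infinite. We write $D'$ for the set of accumulation points of $D$, and $A \subset^* B$
if $A \setminus B$ is finite. A {\em cellular family} is a family of pairwise disjoint non-empty open
sets. We shall use the following known results.

\begin{enumerate}[(A)]
\item (\v Sapirovski\u\i; see \cite[3.14]{J}) Each point of a compact space $K$ has a local
$\pi$-base of size at most $t(K)$.

\smallskip

\item (See \cite[theorem 5.6]{Bl}.) $\cofM = \max\{\mathfrak{d}, \nonM\}$.

\smallskip

\item (Bartoszy\'nski; see \cite[theorem 5.9]{Bl}) If $\mathcal{G} \subset \omega^\omega$ and
$|\mathcal{G}| < \nonM$ then there is $e \in \omega^\omega$ such that $\{n : e(n) = g(n)\}$ is finite
for every $g \in \mathcal{G}$.

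\smallskip

\item (\cite[theorem 1.3]{HG} and its proof; see \cite[example 3.1]{JSS}) If
$\mathfrak{p} = \cofM$ then there is a separable, crowded, zero-dimensional, locally compact,
$\omega N$-bounded space that is not compact and whose points have character $< \mathfrak{p}$.
\end{enumerate}

Note that $\omega D$-bounded spaces are countably compact. A discrete set of non-isolated points is
nowhere dense, so crowded $\omega N$-bounded spaces are $\omega D$-bounded. Finally,
$\omega D$-boundedness, regularity, and upper bounds on $t(X)$ and $L(X)$ pass to closed subspaces. So,
to deduce $\omega$-boundedness from such assumptions, it suffices to show that the separable spaces
satisfying them are compact.

\section{On Hausdorff spaces}

The proof of theorem 4.7 in \cite{JSS} finds one discrete set that almost includes $\omega_1$ given
ones, and this is where $\mathfrak{b}$ enters. We shall arrange matters so that it is enough to
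{\em meet} each of the given sets in an infinite set. The ideal in the following definition is taken
from \cite{JSS}.

\begin{definition}
Let $S$ be a countable dense subset of $X$ and let $\cU$ be a cellular family in $X$, which is then
countable. We put
$$\ISU = \big\{D \subset S \cap \textstyle\bigcup\cU : D \cap U \text{ is finite for all } U \in \cU\big\},$$
and we let $\BSU$ be the closure of $\bigcup\{D' : D \in \ISU\}$. We denote by $\acc(\cU)$ the set of
points all of whose neighbourhoods meet infinitely many members of $\cU$.
\end{definition}

The members of $\ISU$ are discrete. The set $\acc(\cU)$ is closed, and it includes both $\BSU$ and
$\overline{\bigcup\cU} \setminus \bigcup\{\overline{U} : U \in \cU\}$. Moreover, since $S$ is dense,
\begin{equation}\label{sel}
\text{every open set that meets $\acc(\cU)$ includes an infinite member of $\ISU$.}
\end{equation}

Our first lemma is a standard property of $\mathfrak{d}$, see \cite[theorem 3.6]{vD}. It was applied in
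a similar way in \cite[proposition 3.2]{DH}.

\begin{lemma}\label{d}
If $\cA \subset \ISU$ consists of fewer than $\mathfrak{d}$ infinite sets then some $D \in \ISU$ has
infinite intersection with every member of $\cA$.
\end{lemma}

\begin{proof}
We may assume that $\cA \ne \emptyset$. Then there are one-to-one enumerations
$\cU = \{U_m : m < \omega\}$ and $S = \{s_i : i < \omega\}$. For $A \in \cA$ and $n < \omega$ let $f_A(n)$
be the least $i$ with $s_i \in A \cap \bigcup_{m \ge n} U_m$. As $|\cA| < \mathfrak{d}$, there is an
increasing $f \in \omega^\omega$ such that for each $A \in \cA$ we have $f_A(n) \le f(n)$ for infinitely
many $n$. Put
$$D = \bigcup_{m < \omega} \big(U_m \cap \{s_i : i \le f(m)\}\big).$$
Then $D \in \ISU$. If $f_A(n) \le f(n)$ then $s_{f_A(n)} \in A \cap D \cap \bigcup_{m \ge n} U_m$. Since this
happens for infinitely many $n$, the set $A \cap D$ is infinite.
\end{proof}

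The regular case of the next lemma is essentially lemma 4.3(i) of \cite{JSS}.

\begin{lemma}\label{B=acc}
Let $X$ be countably compact. If $X$ is regular, or if $\BSU$ is compact, then $\BSU = \acc(\cU)$.
\end{lemma}

\begin{proof}
Let $x \notin \BSU$. Under either assumption, $x$ has an open neighbourhood $V$ with
$\overline{V} \cap \BSU = \emptyset$. If $x \in \acc(\cU)$ then by \eqref{sel} there is an infinite
$D \in \ISU$ with $D \subset V$. But then $\emptyset \ne D' \subset \overline{V} \cap \BSU$, a contradiction.
\end{proof}

We next show that non-compactness is always visible in a set of the form $\acc(\cU)$.

\begin{lemma}\label{findU}
If $X$ is separable and countably compact but not compact then there is a cellular family $\cU$ in $X$
for which $\acc(\cU)$ is not compact.
\end{lemma}

\begin{proof}
Fix a maximal centered family $\mathcal{F}$ of closed sets with $\bigcap\mathcal{F} = \emptyset$.
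A closed set either belongs to $\mathcal{F}$ or is disjoint from a member of $\mathcal{F}$, and no member
of $\mathcal{F}$ is compact. By countable compactness and maximality, $\mathcal{F}$ is closed under
countable intersections. It suffices to find $\cU$ such that $\acc(\cU)$ includes a member of $\mathcal{F}$.
Call a non-empty open set $U$ {\em large} if $\overline{U} \in \mathcal{F}$, and {\em small} otherwise.

If there is an infinite cellular family $\cU$ of large sets then $\bigcap\{\overline{U} : U \in \cU\}$
belongs to $\mathcal{F}$ and is included in $\acc(\cU)$, so we are done.

Assume that there is no such family. Then every non-empty open set includes a small one. Indeed, a finite
one is itself small, while an infinite one includes an infinite cellular family because $X$ is Hausdorff.
So a maximal cellular family $\cU$ of small sets has dense union. For each $U \in \cU$ choose
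$Z_U \in \mathcal{F}$ disjoint from $\overline{U}$. Then $\bigcap\{Z_U : U \in \cU\}$ belongs to $\mathcal{F}$
and is included in $\overline{\bigcup\cU} \setminus \bigcup\{\overline{U} : U \in \cU\} \subset \acc(\cU)$.
\end{proof}

\begin{definition}
A family $\cA$ of infinite subsets of $X$ {\em controls} the point $x$ if for every neighbourhood $V$ of
$x$ there is $A \in \cA$ with $A \subset^* V$.
\end{definition}

If $\cA$ controls $x$ then $x \in E'$ for every set $E$ that has infinite intersection with all members
of $\cA$. The following lemma is the step that allows us to get rid of $\mathfrak{b}$.

\begin{lemma}\label{control}
Let $X$ be $\omega D$-bounded with $t(X) \le \kappa$.
\begin{enumerate}[(i)]
\item If $D \subset X$ is countable and discrete then each $x \in D'$ is controlled by a family of at most
$\kappa$ infinite subsets of $D$.

\item Each $x \in \BSU$ is controlled by a family of at most $\kappa$ infinite members of $\ISU$.
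\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both $K = \overline{D}$ and $D' = K \setminus D$ are compact. By (A), the point $x$ has a local
$\pi$-base $\mathcal{P}$ in the subspace $D'$ with $|\mathcal{P}| \le \kappa$. For $P \in \mathcal{P}$, pick a point
of $P$ and, using the regularity of $K$, a closed neighbourhood $H_P$ of this point in $K$ with
$H_P \cap D' \subset P$. Then $A_P = H_P \cap D$ is infinite.

If $V$ is an open neighbourhood of $x$ then $P \subset V$ for some $P \in \mathcal{P}$. The compact set
$H_P \setminus V$ is then included in the discrete set $D$, hence it is finite. Thus $A_P \subset^* V$, and
$\{A_P : P \in \mathcal{P}\}$ controls $x$.

\smallskip

(ii) Choose $Y \subset \bigcup\{D' : D \in \ISU\}$ with $|Y| \le \kappa$ and $x \in \overline{Y}$. By (i), each
$y \in Y$ is controlled by a family $\cA_y \subset \ISU$ of size at most $\kappa$. Every open neighbourhood
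of $x$ contains some $y \in Y$, so $\bigcup\{\cA_y : y \in Y\}$ controls $x$.
\end{proof}

We also need the following form of the familiar free sequence argument.

\begin{lemma}\label{free}
If $Y$ is not compact and $t(Y) \le \kappa$ then some subset of $Y$ of size at most $\kappa^+$ has
non-compact closure.
\end{lemma}

\begin{proof}
We may assume that all subsets of size at most $\kappa$ have compact closures. Let $\mathcal{W}$ be an open
cover of $Y$ that is closed under finite unions and has no finite subcover. No $\kappa$ members of
$\mathcal{W}$ cover $Y$: otherwise, picking a point outside each finite union of these members, we would get
a set of size at most $\kappa$ with non-compact closure.

So we can choose $W_\alpha \in \mathcal{W}$ and $x_\alpha \in Y$ by recursion on $\alpha < \kappa^+$ in such a
way that
$$\overline{\{x_\beta : \beta < \alpha\}} \subset W_\alpha \quad \text{and} \quad
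x_\alpha \notin \bigcup_{\beta \le \alpha} W_\beta.$$
As $t(Y) \le \kappa$, the sets $W_\alpha$ cover the closure of $\{x_\alpha : \alpha < \kappa^+\}$, but finitely
many of them do not.
\end{proof}

These lemmas combine into a statement on which both halves of the main theorem rest.

\begin{proposition}\label{key}
Let $X$ be a non-compact $\omega D$-bounded space with a countable dense subset $S$ and with
$t(X) \le \kappa$. Then there are a cellular family $\cU$ and a family $\cA \subset \ISU$ of at most $\kappa^+$
infinite sets such that every $E \subset X$ with compact closure has finite intersection with some member
of $\cA$.
\end{proposition}

\begin{proof}
Take $\cU$ from lemma \ref{findU}. By lemma \ref{B=acc}, the closed set $\BSU$ is not compact. By lemma
\ref{free} it has a subset $F$ such that $|F| \le \kappa^+$ and $\overline{F}$ is not compact. By lemma
\ref{control}(ii), there is a family $\cA \subset \ISU$ of at most $\kappa^+$ infinite sets that controls every
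point of $F$. If $E$ has infinite intersection with all members of $\cA$ then $F \subset \overline{E}$, so
$\overline{E}$ is not compact.
\end{proof}

\begin{theorem}\label{tight}
Every $\omega D$-bounded Hausdorff space $X$ with $t(X)^+ < \mathfrak{d}$ is $\omega$-bounded. In particular, if
$\mathfrak{d} > \omega_1$ then all countably tight $\omega D$-bounded Hausdorff spaces are $\omega$-bounded.
\end{theorem}

\begin{proof}
Otherwise we may assume that $X$ is separable and not compact. Apply proposition \ref{key} with
$\kappa = t(X)$. Lemma \ref{d} then yields a countable discrete set that has infinite intersection with all
members of $\cA$. Its closure is compact, a contradiction.
\end{proof}

If $\mathfrak{p} = \cofM = \kappa^+$ then the space in (D) has tightness at most $\kappa$, while
$\mathfrak{d} = \kappa^+$. So we cannot write $t(X)$ in place of $t(X)^+$.

Nor can Hausdorff be weakened to $T_1$. To see this, take a countably infinite set $S$ disjoint from
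$\omega_1$. Call a non-empty subset of $S \cup \omega_1$ open if it contains almost all points of $S$ and its
trace on $\omega_1$ is open in the order topology. This space is $T_1$, first countable and separable. It is
$\omega D$-bounded because its discrete subsets meet $S$ in finite sets. It is not compact because
$\omega_1$ is closed in it.

We finish this section with the result on the Lindel\"of degree. It was proved in \cite{JSS} for
$L(X) < \covM$.

\begin{theorem}\label{Lind}
Every regular $\omega D$-bounded space $X$ with $L(X) < \mathfrak{d}$ is $\omega$-bounded.
\end{theorem}

\begin{proof}
Otherwise we may assume that $X$ is not compact and has a countable dense subset $S$. Take $\cU$ from lemma
\ref{findU} and put $Z = \acc(\cU)$. As $X$ is regular, $Z$ is not compact and $L(Z) < \mathfrak{d}$, there is a
cover $\mathcal{W}$ of $Z$ by fewer than $\mathfrak{d}$ open subsets of $X$ such that
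$Z \not\subset \overline{\bigcup\mathcal{V}}$ for every finite $\mathcal{V} \subset \mathcal{W}$. By \eqref{sel},
for each such $\mathcal{V}$ there is an infinite $A_\mathcal{V} \in \ISU$ disjoint from $\bigcup\mathcal{V}$. Lemma
\ref{d} gives $D \in \ISU$ for which all the sets $D \cap A_\mathcal{V}$ are infinite.

Now $D'$ is a compact subset of $Z$, so it is covered by some finite $\mathcal{V} \subset \mathcal{W}$. Then
$\overline{D} \setminus \bigcup\mathcal{V}$ is a compact subset of $D$, hence finite. But it includes
$D \cap A_\mathcal{V}$, a contradiction.
\end{proof}

\section{On regular spaces}

To reach $\cofM$ we must also deal with the case $\mathfrak{d} = \omega_1 < \nonM$. Here we shall contradict
proposition \ref{key} by means of a nowhere dense set. To build one, we need to know that the space has
many open sets with common boundary points.

\begin{definition}
A point $x \in X$ is an {\em $\omega$-point} if there are pairwise disjoint open sets $W_i$, $i < \omega$, such
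that $x \in \overline{W_i}$ for all $i$.
\end{definition}

Part (i) of the next lemma is a case of theorem 4.4 of \cite{JSS}. We include the proof since it is now
very short.

\begin{lemma}\label{wpoint}
Let $X$ be separable, regular, countably tight and $\omega D$-bounded.
\begin{enumerate}[(i)]
\item For every countable nowhere dense $N \subset X$ there is a countable discrete $D$ with $N \subset D'$.
Hence $X$ is $\omega N$-bounded.

\item Every non-isolated point of $X$ is an $\omega$-point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a countable dense set $S$, and let $\cU$ be a maximal cellular family of sets whose closures miss
$N$. By regularity $\bigcup\cU$ is dense, so by lemma \ref{B=acc} we have $N \subset \acc(\cU) = \BSU$. By lemma
\ref{control}(ii), a countable subfamily of $\ISU$ controls all points of $N$. Now lemma \ref{d} provides $D$.

\smallskip

(ii) If $x$ is not isolated then $\{x\}$ is nowhere dense, so by (i) there is a countable discrete $D$ with
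$x \in D'$. By lemma \ref{control}(i), $x$ is controlled by a countable family $\cA$ of infinite subsets of $D$.
As $\cA$ is countable, we can split $D$ into disjoint sets $D_i$, $i < \omega$, each of which has infinite
intersection with every member of $\cA$. Then $x \in \overline{D_i}$ for all $i$. Since $X$ is regular and $D$ is
countable and discrete, the points $d \in D$ have pairwise disjoint open neighbourhoods $O_d$. The sets
$W_i = \bigcup\{O_d : d \in D_i\}$ are as required.
\end{proof}

The following lemma is a topological version of the well-known fact that an eventually different real makes
the old reals meager. A related statement, for one random real and the space $\omega \times 2^\omega$, is lemma
3.4 of \cite{DH}.

\begin{lemma}\label{cof}
Let $S$ be a countable dense subset of $X$ and let $J$ be the set of isolated points of $X$. Assume that
every point of $S \setminus J$ is an $\omega$-point of $X$. If $\cU$ is a cellular family and $\cA \subset \ISU$
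consists of fewer than $\cofM$ infinite sets, then there is a nowhere dense $N \subset S$ such that $N \cup J$
has infinite intersection with every member of $\cA$.
\end{lemma}

\begin{proof}
If $|\cA| < \mathfrak{d}$ then take $D$ from lemma \ref{d} and put $N = D \setminus J$. So by (B) we may assume that
$|\cA| < \nonM$. Passing to infinite subsets, we may also assume that $|A \cap U| \le 1$ for all $A \in \cA$ and
$U \in \cU$.

Put $T = (S \cap \bigcup\cU) \setminus J$. For each $s \in T$ choose pairwise disjoint open sets $W_{s,i}$,
$i < \omega$, with $s \in \overline{W_{s,i}}$. We may take all of them inside the member of $\cU$ that contains $s$.
Then each $A \in \cA$ has at most one point in $\bigcup_{i < \omega} W_{s,i}$. So we can define
$g_A : T \to \omega$ by letting $g_A(s)$ be the unique $i$ with $A \cap W_{s,i} \ne \emptyset$ if there is one,
and $g_A(s) = 0$ otherwise. As $T$ is countable, (C) gives $e : T \to \omega$ that agrees with each $g_A$ at only
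finitely many points. Let
$$W = \bigcup_{s \in T} W_{s,e(s)} \quad \text{and} \quad N = T \setminus W.$$
We have $T \subset \overline{W}$, so $N$ lies in the boundary of the open set $W$ and is therefore nowhere dense.

Let $A \in \cA$. The set $W_{s,e(s)}$ can meet $A$ only if $e(s) = g_A(s)$, and then in a single point. Hence
$A \cap W$ is finite. Since $A \subset T \cup J$, it follows that $A \subset^* N \cup J$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}[(1)]
\item $\cofM > \omega_1$.

\item Every regular, countably tight, $\omega D$-bounded space is $\omega$-bounded.

\item Every first countable, locally compact, zero-dimensional, crowded, $\omega N$-bounded space is
$\omega$-bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $X$ be a non-compact, regular, countably tight, $\omega D$-bounded space with a countable dense
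subset $S$. Proposition \ref{key} with $\kappa = \omega$ gives $\cU$ and $\cA \subset \ISU$ with
$|\cA| \le \omega_1 < \cofM$. By lemma \ref{wpoint}(ii) we may apply lemma \ref{cof}. So there is a nowhere dense
$N \subset S$ such that $N \cup J$ has infinite intersection with all members of $\cA$, where $J$ is the set of
isolated points. Now $\overline{J}$ is compact because $J \subset S$ is countable and discrete, and $\overline{N}$ is
compact by lemma \ref{wpoint}(i). This contradicts the choice of $\cA$. Thus no such $X$ exists, and (2) holds.

The spaces in (3) are regular, countably tight and $\omega D$-bounded, so (2) implies (3).

Finally, if $\cofM = \omega_1$ then $\mathfrak{p} = \cofM$, and the space in (D) shows that (3) fails.
\end{proof}

Both the Cohen model and the random model satisfy $\mathfrak{b} = \omega_1 < \cofM$, see \cite[section 11]{Bl}. So all
three versions of problem 2 of \cite{JSS} have a negative answer.

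\begin{corollary}
A regular $\omega D$-bounded space that is not $\omega$-bounded and is countably tight (or Fr\'echet, or first
countable) exists if and only if $\cofM = \omega_1$. In particular, $\mathfrak{b} = \omega_1$ does not imply that
there is one, and neither does $\mathfrak{d} = \omega_1$.
\end{corollary}

Lemma \ref{cof} has another consequence. For a crowded, non-compact, separable metrizable space $X$, a non-empty
closed set $F \subset \beta X$ is called {\em remote} if it misses the closure of every nowhere dense subset of $X$.
Let $\chi_R(X)$ be the least character in $\beta X$ of such a set. By \cite{HG} and theorem 3.3 of \cite{DH} we have
$\mathfrak{d} \le \chi_R(X) \le \cofM$. Questions 3.6 and 3.7 of \cite{DH} ask whether
$\chi_R(\mathbb{Q}) = \cofM$ in ZFC, and whether $\chi_R(X)$ is independent of $X$.

\begin{corollary}
$\chi_R(X) = \cofM$ for every crowded, non-compact, separable metrizable space $X$.
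\end{corollary}

\begin{proof}
Only the lower bound needs proof. Suppose that $F$ is remote and has an open neighbourhood base $\mathcal{B}$ in
$\beta X$ with $|\mathcal{B}| < \cofM$. We work in the crowded space $\beta X$, with a countable dense $S \subset X$.
Every $s \in S$ is an $\omega$-point: take a non-trivial sequence converging to $s$, split it into infinitely many
infinite pieces, and expand these to disjoint open sets.

As $F \cap X = \emptyset$, the set $F$ is nowhere dense. So a maximal cellular family $\cU$ of sets whose closures miss
$F$ satisfies $F \subset \acc(\cU)$. By \eqref{sel}, each member of $\mathcal{B}$ includes an infinite member of
$\ISU$. Lemma \ref{cof} now gives a set $N \subset S$, nowhere dense in $\beta X$ and hence in $X$, that meets every
member of $\mathcal{B}$. Then $\overline{N} \cap F \ne \emptyset$, a contradiction.
\end{proof}

\section{Separation in the random model}

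It remains to explain why $\cofM$ appears in theorem \ref{main} while only $\mathfrak{d}$ appears in theorems
\ref{tight} and \ref{Lind}. One subset of the Cantor cube $2^{\omega_1}$ will account for all of these differences.
Let
$$\Sigma = \{x \in 2^{\omega_1} : x^{-1}(1) \text{ is countable}\}.$$
Recall that $\Sigma$ is dense in $2^{\omega_1}$, countably tight and $\omega$-bounded, but not compact.

\begin{theorem}\label{random}
In any extension of a model of CH by a measure algebra, there is a countable dense set $S \subset 2^{\omega_1}$,
disjoint from $\Sigma$, such that $D' \subset \Sigma$ for every discrete $D \subset S$.
\end{theorem}

\begin{proof}
Working in the ground model, we shall define sets $C_\alpha \subset \omega$ for $\alpha < \omega_1$. An
{\em $\alpha$-basic set} is a finite intersection of sets of the form $C_\beta$ or $\omega \setminus C_\beta$, with
distinct indices $\beta < \alpha$. We denote by $\tau_\alpha$ the topology on $\omega$ generated by the $\alpha$-basic
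sets. We shall make sure that all basic sets are infinite.

To start, identify $\omega$ with a countable dense subset of $2^\omega$, and for $k < \omega$ let $C_k$ consist of the
points whose $k$-th coordinate is $1$. Then for $\omega \le \alpha < \omega_1$ the topology $\tau_\alpha$ will be
Hausdorff, crowded and second countable. By CH, let $\{p_\gamma : \gamma < \omega_1\}$ list all functions from $\omega$
to $[0,1]$. Call such a function $p$ {\em $\alpha$-small} if $\{n : p(n) \ge \varepsilon\}$ is
$\tau_\alpha$-nowhere dense for every $\varepsilon > 0$. Fix also a map $\nu : \omega_1 \setminus \omega \to \omega$
that takes each value uncountably often.

At stage $\alpha \ge \omega$, let $\{q_j : j < \omega\}$ list the zero function and those $p_\gamma$ with
$\gamma < \alpha$ that are $\alpha$-small. Let $\{V_k : k < \omega\}$ list the $\alpha$-basic sets, each of them
infinitely often. By recursion on $k$, choose points $a_k, b_k \in V_k \setminus \{\nu(\alpha)\}$, all distinct, such that
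$q_j(a_k) < 2^{-k}$ for $j \le k$. This is possible because at each step only a $\tau_\alpha$-nowhere dense set is
excluded. Put
$$C_\alpha = \{a_k : k < \omega\} \cup \{\nu(\alpha)\}.$$
Each $\alpha$-basic set contains infinitely many $a_k$ and infinitely many $b_k$, so all $(\alpha+1)$-basic sets are
infinite. Moreover,
\begin{equation}\label{sum}
\sum_{n \in C_\alpha} p_\gamma(n) < \infty \quad \text{whenever $\gamma < \alpha$ and $p_\gamma$ is $\alpha$-small.}
\end{equation}

Define $s_n \in 2^{\omega_1}$ by letting $s_n(\alpha) = 1$ iff $n \in C_\alpha$, and put $S = \{s_n : n < \omega\}$. The
points $s_n$ are distinct. The set $S$ is dense because basic sets are non-empty, and it misses $\Sigma$ by the choice of
$\nu$. These facts persist in the extension, where $\omega_1$ is preserved.

Let $\mu$ be the probability measure on our algebra. Suppose that, in the extension, $E \subset \omega$ and
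$D = \{s_n : n \in E\}$ is discrete. As $E$ is countable, it is $\tau_\delta$-discrete for some
$\delta \in \omega_1 \setminus \omega$. We may choose a name $\dot{E}$ for it which every condition forces to be a
$\tau_\delta$-discrete subset of $\omega$. In the ground model, define $p(n) = \mu\bv{n \in \dot{E}}$.

We claim that $p$ is $\alpha$-small whenever $\delta \le \alpha < \omega_1$. If not, then for some $\varepsilon > 0$ the
set $P = \{n : p(n) \ge \varepsilon\}$ is dense in a non-empty $\tau_\alpha$-open set $G_0$. Given a non-empty
$\tau_\alpha$-open $G_i \subset G_0$, pick $n_i \in P \cap G_i$. As $O$ runs through a decreasing countable local base of
$\tau_\alpha$ at $n_i$, the values $\bv{\dot{E} \cap O = \{n_i\}}$ increase to $\bv{n_i \in \dot{E}}$. So $n_i$ has an
open neighbourhood $O_i \subset G_i$ such that
$$u_i = \bv{\dot{E} \cap O_i = \{n_i\}} \quad \text{satisfies} \quad \mu(u_i) > \varepsilon/2.$$
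We continue with $G_{i+1} = O_i \setminus \{n_i\}$. If $i < j$ then $n_j \in O_i \setminus \{n_i\}$, so $u_i$ forces
$n_j \notin \dot{E}$, while $u_j$ forces $n_j \in \dot{E}$. Thus the $u_i$ are pairwise disjoint, which is impossible. This
proves the claim.

Let $p = p_\gamma$ and $\max\{\gamma,\delta\} < \alpha < \omega_1$. By the claim, \eqref{sum} and the Borel--Cantelli lemma,
$\dot{E} \cap C_\alpha$ is forced to be finite. Hence $x(\alpha) = 0$ for every $x \in D'$. As this holds for all
sufficiently large $\alpha$, we have $D' \subset \Sigma$.
\end{proof}

\begin{example}\label{ex}
In any such extension there are two separable, non-compact, $\omega D$-bounded spaces $Y$ and $X$ such that
\begin{enumerate}[(i)]
\item $Y$ is zero-dimensional and has weight $\omega_1$;

\item $X$ is Hausdorff and countably tight.
\end{enumerate}
\end{example}

\begin{proof}
Let $Y$ be the subspace $S \cup \Sigma$ of $2^{\omega_1}$. Let $X$ be the same set with the finer topology obtained by
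declaring $S$ open. In both spaces $S$ is dense, and the subspaces $S$ and $\Sigma$ carry their original topologies. The
space $Y$ is not compact because it is a proper dense subspace of $2^{\omega_1}$, and $X$ is not compact because it maps
continuously onto $Y$. As $S$ is countable and $\Sigma$ is a closed, countably tight subspace of $X$, the space $X$ is
countably tight.

Let $D$ be a countable discrete subset of either space. The set $D \cap \Sigma$ is included in a compact subset of
$\Sigma$. The closure $K$ of $D \cap S$ in $2^{\omega_1}$ is included in $(D \cap S) \cup \Sigma$, by theorem \ref{random}.
So $K \subset Y$, and $K \cap S = D \cap S$ is open in $K$. Hence $X$ and $Y$ induce the same compact topology on $K$. Thus
$D$ is included in a compact set, and so it has compact closure.
\end{proof}

If we add $\omega_3$ random reals to a model of CH then $\mathfrak{d} = \omega_1$ and $\cofM = \omega_3$ in the extension.
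There $t(Y)^+ < \cofM$ and $L(Y) < \cofM$, so $\mathfrak{d}$ cannot be replaced by $\cofM$ in theorem \ref{tight}, even for
Tychonov spaces, or in theorem \ref{Lind}. In the same model, $X$ shows that regularity cannot be omitted from theorem
\ref{main}.

So, for countably tight Hausdorff spaces, $\mathfrak{d} > \omega_1$ suffices to make $\omega D$-boundedness equivalent to
$\omega$-boundedness, while $\cofM > \omega_1$ does not. We have not been able to decide whether $\mathfrak{d} > \omega_1$ is
also necessary.

\begin{problem}
Does $\mathfrak{d} = \omega_1$ imply that some countably tight, $\omega D$-bounded Hausdorff space fails to be
$\omega$-bounded?
\end{problem}

\end{document}
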